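\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,float}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\hG}{\hat G}
\newcommand{\Proof}{\medskip\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\blacksquare$}

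\title{Spinor stabilizers on eight-manifolds\\ for any amount of supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the stratifications induced on a closed spin eight-manifold $M$ by $s$ everywhere independent Majorana spinors, for all $1\le s\le 16$. This extends the classification obtained by Babalic and Lazaroiu for $s=2$. We classify the pointwise positions of the spinors using a semi-algebraic set $\fP_s$ given by explicit positivity and rank conditions; $\fP_3$ is a topological 14-sphere. The stabilizer stratification is always the rank stratification of a cosmooth distribution, and the one-form bilinears suffice to detect it exactly when $s\neq 4,5$. We also decide when the strata of enhanced stabilizer can be avoided. For $s=2$ they generically form a surface dual to $w_6(M)$, and they can be avoided iff $w_6=0$, $\chi=0$ and $p_1^2=4p_2$. For $s=3$ they generically form a finite set, whose least possible size is $\frac18|\int_M(3p_1^2-4p_2)|$. For $s\ge4$ they are generically absent.
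\end{abstract}

\section*{Introduction}

When M-theory is compactified to $\mathrm{AdS}_3$ on an eight-manifold $M$, the internal supersymmetry generators are Majorana spinors which need not have definite chirality \cite{MS,Tsimpis}. Their common stabilizer in $\Spin(8)$ can then jump along subsets of $M$. For one generator it is $\Gt$, and grows to $\Spin(7)$ where the spinor is chiral. The case of two generators was approached in \cite{CMP} and solved by Babalic and Lazaroiu \cite{BL,BL2}. They showed that the stabilizer is $\SU(2)$, $\SU(3)$, $\Gt$ or $\SU(4)$, that it is determined by the rank of the distribution $\cD_0$ cut out by the one-form bilinears, and that the strata are pulled back from a four-dimensional semi-algebraic body. Ashmore \cite{Ashmore} used this in his analysis of $\mathcal N=(2,0)$ solutions. Work with more supersymmetry, such as \cite{LLM,CM}, uses the R-symmetry to reduce to one or two generators. We know of no analogue of the classification of \cite{BL} for $s\ge3$ spinors.

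Here we give that classification for every $s$. We also answer a global question which the pointwise analysis leaves open even for $s=2$, namely when the topology of $M$ forces the stabilizer to be enhanced. The results are as follows.
\begin{itemize}\itemsep0pt
\item Theorem 1 identifies the stabilizer stratification with the rank stratification of a distribution $\cD_*\subset\cD_0$. It also shows that the rank of $\cD_0$ determines the stabilizer for all $s$ except $4$ and $5$.
\item Theorem 2 classifies $s$-tuples of spinors up to $\Spin(8)$ and gives necessary and sufficient algebraic constraints on their invariants.
\item Theorem 3 solves these constraints for $s\le3$. It recovers the body of \cite{BL} for $s=2$ and gives an explicit hypersurface in $\R^{15}$ for $s=3$.
\item Theorem 4 computes the homology classes of the enhanced loci and gives necessary and sufficient conditions for avoiding them.
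\end{itemize}
The main tool is triality. We let the components of one chirality generate a Clifford algebra, and regard those of the other chirality as generators of a module over it. The Fierz identities then become the statement that this module fits inside an eight-dimensional one. As in \cite{BL}, the analysis is off-shell: it does not use the form of the supersymmetry equations.

Section \ref{sec:stab} lists the possible stabilizers and Section \ref{sec:dist} relates them to distributions. Section \ref{sec:alg} treats the algebraic constraints. Section \ref{sec:top} contains the global results and a comparison with the literature, and Section \ref{sec:concl} concludes. Conventions are collected in Appendix \ref{app:not}, and a characteristic class is computed in Appendix \ref{app:push}.

\section{Stabilizers of Majorana spinors}\label{sec:stab}

\subsection{Virtual CGK spaces}

Let $S=S^+\oplus S^-$ be the bundle of Majorana spinors of $M$. A \emph{virtual CGK space} (CGK stands for constrained generalized Killing) is the solution space $\cK$ of a system $\mathbb D\xi=Q\xi=0$, where $\mathbb D$ is a connection on $S$ and $Q$ an endomorphism. By \cite[Section 1]{BL}, these spaces are exactly the real spans of tuples $\Xi=(\xi_1,\dots,\xi_s)$ of sections which are independent at every point. We call such a tuple a \emph{frame}.

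At $p\in M$, let $K\subset S_p$ be the span of the $\xi_i(p)$, let $K_\pm$ be its projections to $S_p^\pm$ and set:
\[
r_\pm=\dim K_\pm,\qquad r=\max(r_+,r_-),\qquad r'=\min(r_+,r_-).
\]
We have $r\le s\le r+r'$, and any pair $K_\pm$ obeying these inequalities comes from some $K$. The point $p$ is \emph{chiral} if $r'=0$ and \emph{mixed} otherwise. Let $H_p\subset\Spin(8)$ be the pointwise stabilizer of $K$, or equivalently of $K_+\oplus K_-$.

The \emph{chirality stratification} of $M$ is given by $(r_+,r_-)$ and the \emph{stabilizer stratification} by the type of $H_p$. Neither changes under the pointwise Gram--Schmidt process. We therefore take frames to be orthonormal until Section \ref{sec:top}.

\subsection{Triality}

In pointwise statements we write $T=T_pM$ and omit $p$ from $S^\pm_p$. For $\psi\in S^+$ and $\eta\in S^-$, define $\psi\cdot\eta\in T$ by $\langle\psi\cdot\eta,v\rangle=\cB(\gamma(v)\psi,\eta)$. Let $c(\psi)$ be the symmetric endomorphism of $S^-\oplus T$ given by:
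\[
c(\psi)\eta=\psi\cdot\eta,\qquad c(\psi)v=\gamma(v)\psi .
\]
Since $\|\gamma(v)\psi\|=\|v\|\,\|\psi\|$ and $\dim T=\dim S^-$, we have $c(\psi)^2=\|\psi\|^2$. The principle of triality \cite{Harvey,Bryant} states that $c$ extends to an isomorphism $\Cl(S^+)\simeq\mathrm{End}(S^-\oplus T)$ which identifies $\Spin(S^+)$ with $\Spin(8)=\Spin(T)$, compatibly with their actions on $S^+$, $S^-$ and $T$. The same holds with the chiralities exchanged, and we use the letter $c$ in both cases.

\paragraph{Lemma A.}
Let $F\subset S^\pm$ have dimension $k\ge1$. Let $L_F\subset\Spin(8)$ be its pointwise stabilizer and $O_F$ the group of isometries of $T$ commuting with $\Cl^0(F)$. Then $L_F=\Spin(F^\perp)$ acts faithfully on $T$ as a subgroup of $O_F$, and Table \ref{tab:mod} holds. In particular, $L_F=O_F$ for $k\ge3$. For $k=4$, the module $T$ is the sum of the two inequivalent irreducible modules.

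\begin{table}[H]\centering{\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$k$&1&2&3&4&5&6&7&8\\\hline
$\Cl^0(F)$&$\R$&$\C$&$\HH$&$\HH\oplus\HH$&$\HH(2)$&$\C(4)$&$\R(8)$&$\R(8)\oplus\R(8)$\\\hline
dim.\ of irreducibles&1&2&4&4&8&8&8&8\\\hline
$O_F$&$\mathrm O(8)$&$\mathrm U(4)$&$\Symp(2)$&$\Symp(1)^2$&$\Symp(1)$&$\mathrm U(1)$&$\Z_2$&$\Z_2$\\\hline
$L_F$&$\Spin(7)$&$\SU(4)$&$\Symp(2)$&$\Symp(1)^2$&$\Symp(1)$&$\mathrm U(1)$&$\Z_2$&$\Z_2$\\\hline
\end{tabular}}
\caption{The space $T$ as a module over $\Cl^0(F)$.}\label{tab:mod}
\end{table}

\Proof
The list of algebras is standard \cite{LM}. For $k\ne4,8$ the algebra is simple, so the module $T$ is determined by its dimension. For $k=8$ it is irreducible. For $k=4$, the volume element of $F$ anticommutes with $c(\psi)c(\psi')$ for unit spinors $\psi\in F$, $\psi'\in F^\perp$, so both of its eigenspaces in $T$ have dimension four. Schur's lemma now gives $O_F$.

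Triality gives $L_F=\Spin(F^\perp)$, which commutes with $\Cl(F)$. It acts faithfully on $T$, because the nontrivial element of the kernel of $\Spin(8)\to\SO(T)$ acts as $-1$ on $F$. For $3\le k\le6$, the group $O_F$ is connected and has the dimension of $L_F$. For $k=7,8$, both groups have order two. For $k=2$, a connected semisimple subgroup of $\mathrm U(4)$ of dimension 15 is $\SU(4)$. \QED

\subsection{The possible stabilizers}

We use some classical facts \cite{Harvey,Bryant}. The group $\Spin(8)$ is transitive on pairs of unit spinors of opposite chirality, with stabilizer $\Gt$. This group acts on $T$ as the automorphism group of the octonions. The unital subalgebras of the octonions have dimension $n=1,2,4$ or $8$, and $\Gt$ is transitive on those of each dimension. Their pointwise stabilizers are:
\[
H(1)=\Gt,\qquad H(2)=\SU(3),\qquad H(4)=\SU(2),\qquad H(8)=\{1\}.
\]
Let $n=n(p)$ be the dimension of the space $T^{H_p}$ of vectors fixed by $H_p$.

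\paragraph{Lemma B.}
At a chiral point, $H_p\simeq\Spin(8-s)$ and $n=0$. At a mixed point, $H_p$ is conjugate to $H(n)$ and its fixed subspaces in $S^\pm$ have dimension $n$. If moreover $r_+\ge r_-$, then:
\begin{equation}\label{eq:N}
T^{H_p}=N,\qquad\text{where}\quad N=c(\Cl^1(K_+))K_- .
\end{equation}
The triples $(n,r,r')$ which occur are exactly those of Table \ref{tab:strata}.

\begin{table}[H]\centering{\footnotesize
\begin{tabular}{|c|c|c|c|c|}\hline
$n$&$H_p$&$(r,r')$&range of $s$&codimension\\\hline
0&$\Spin(8-s)$&$(s,0)$&$1\le s\le8$&$8s$\\\hline
1&$\Gt$&$(1,1)$&$1\le s\le2$&$14s-14$\\\hline
2&$\SU(3)$&$(2,1)$, $(2,2)$&$2\le s\le4$&$12s-18$\\\hline
4&$\SU(2)$&$(2,2)$, or $r\in\{3,4\}$ and $r'\ge1$&$2\le s\le8$&$8s-16$\\\hline
8&$\{1\}$&$r\ge3$ and $r'\ge1$, except $(3,1)$&$3\le s\le16$&$0$\\\hline
\end{tabular}}
\caption{The strata for all $s$. The last column is derived in Subsection \ref{sec:codim}.}\label{tab:strata}
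\end{table}

\Proof
At a chiral point, $H_p=L_K$ contains $-1\in\Spin(K^\perp)$, which acts as $-1$ on $T$. Hence $n=0$.

Now let $r_+\ge r_-\ge1$. An element of $L_{K_+}$ commutes with $c(K_+)$, so it fixes $K_-$ iff it fixes $N$. Thus $H_p$ is the pointwise stabilizer of $N$ in $L_{K_+}$. For a unit $\psi\in K_+$, the space $N$ is the $\Cl^0(K_+)$-submodule generated by $c(\psi)K_-$, which can be any $r'$-dimensional subspace of $T$. Lemma A gives:
\begin{itemize}\itemsep0pt
\item For $r=1$, $N$ is a line and $H_p=\Gt$.
\item For $r=2$, $N\subset\C^4$ has complex dimension $j$ with $1\le j\le r'$, and $H_p=\SU(4-j)$.
\item For $r=3,4$, either $N$ is irreducible and $H_p$ is the group $\Symp(1)$ acting on $N^\perp\simeq\HH$, or $N=T$ and $H_p=\{1\}$. One vector can generate $T$ when $r=4$, but two are needed when $r=3$.
\item For $r\ge5$, $N=T$ and $H_p=\{1\}$.
\end{itemize}
This proves \eqref{eq:N} and gives the list of triples.

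Finally, let $\eta\in K_-$ be a unit spinor and let $\Gt$ be the stabilizer of $(\psi,\eta)$. The maps $c(\eta)$ and $c(\psi)$ identify $S^+$ and $S^-$ with $T$ as $\Gt$-modules and take $K_\pm$ into $N$. Hence $H_p$ is the pointwise stabilizer in $\Gt$ of $N=T^{H_p}$, which is a subalgebra. The remaining statements follow. \QED

\paragraph{Remark.}
For $s=5$, the groups $\Spin(3)$ and $H(4)$ are isomorphic but not conjugate. We keep their strata apart, so that the stabilizer stratification is always the one defined by $n$.

\section{The generalized distributions $\cD_0$ and $\cD_*$}\label{sec:dist}

\subsection{Functions and forms defined by a frame}

Let $b$ be the symmetric matrix $b_{ij}=\cB(\xi_i,\gamma(\nu)\xi_j)$. The Gram matrices of the chiral components $\xi_i^\pm$ are $\Gamma^\pm=\frac12(1\pm b)$, so $r_\pm=\rk\Gamma^\pm$. Consider the one-forms and the skew endomorphisms of $TM$ given by:
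\[
U_{ij}=\xi_i^+\cdot\xi_j^-,\qquad \langle w,J^\pm_{ik}v\rangle=\cB(\xi_i^\pm,\gamma(w\wedge v)\xi_k^\pm).
\]
The $U_{ij}$ span all one-form bilinears, and the $J^\pm_{ik}$ are the two-form bilinears. The definition of $c$ gives:
\begin{equation}\label{eq:cc}
c(\xi_i^\pm)c(\xi_k^\pm)|_T=\Gamma^\pm_{ik}+J^\pm_{ik}.
\end{equation}
Let $\hG_{ij,kl}=\langle U_{ij},U_{kl}\rangle$ and define the cosmooth distributions:
\[
\cD_0=\bigcap\ker U_{ij},\qquad \cD_*=\cD_0\cap\bigcap\ker\,(J^\pm_{ik}U_{lj}),
\]
where the intersections run over all indices and both signs. For $s=2$, $\cD_0$ is the distribution of the same name in \cite{BL}. Its corank is $m=\rk\hG$.

\subsection{Description of the stabilizer stratification}

\paragraph{Theorem 1.} Let $1\le s\le16$ and $p\in M$.
\begin{enumerate}\itemsep0pt
\item We have $\cD_*(p)^\perp=T^{H_p}$. Hence $H_p$ is $\Spin(8-s)$, $\Gt$, $\SU(3)$, $\SU(2)$ or $\{1\}$ according as $\rk\cD_*(p)$ is $8$, $7$, $6$, $4$ or $0$.
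\item If $(r,r')\ne(4,1)$, then $n$ is the least element of $\{0,1,2,4,8\}$ which is at least $m$.
\item The case $(r,r')=(4,1)$ is possible exactly for $s=4,5$. In that case, both $\SU(2)$ and $\{1\}$ occur with the same values of $b$ and $\hG$.
\end{enumerate}

\Proof
At a chiral point all $U_{ij}$ vanish and $n=0$. So assume $r_+\ge r_-\ge1$.

1. The one-forms defining $\cD_*$ are fixed by $H_p$, so their span $Y$ lies in $T^{H_p}$. By \eqref{eq:cc}, $Y$ contains $c(\Cl^1(F))K_-$ for every $F\subset K_+$ with $\dim F\le4$. For $r\le4$, we conclude using \eqref{eq:N}.

For $r\ge5$, choose orthonormal $\psi_1,\dots,\psi_5\in K_+$ and $0\ne\eta\in K_-$. The involutions $c(\psi_1\psi_2\psi_3\psi_4)$ and $c(\psi_1\psi_2\psi_3\psi_5)$ anticommute, so $v=\psi_1\cdot\eta$ fails to be an eigenvector of at least one of them. Let $F$ be the corresponding four-plane. Then $v$ has nonzero components in both inequivalent summands of the $\Cl^0(F)$-module $T$, so it generates $T$. Hence $Y=T$.

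2. Let $Y_0$ be the span of the $U_{ij}$, so $r\le m=\dim Y_0\le n$. If $r\le2$, then $\Cl^1(K_+)=K_+$ and $m=n$. If $r\ge3$, then $m\ge3$ and $n\in\{4,8\}$, so it suffices to show that $m\le4$ implies $n=4$.

Suppose $m\le4$. If $r'=1$, then $(r,r')=(3,1)$ and Table \ref{tab:strata} gives $n=4$. If $r'\ge2$, choose a two-plane $F\subset K_-$. The subspace $c(F)K_+\subset Y_0$ is a module over $\Cl^0(F)\simeq\C$ of real dimension at least three. It therefore has dimension four and equals $Y_0$. The subgroup $\SU(2)\subset L_F=\SU(4)$ which fixes $Y_0$ also fixes $K_+\subset c(F)Y_0$, and then fixes $K_-\subset c(K_+)Y_0$. Thus $H_p\neq\{1\}$ and $n=4$.

3. The first claim is the inequality $r\le s\le r+r'$. Write $\xi_j^-=t_j\eta$ with $\|\eta\|=1$. Then $b$ and $\hG=\Gamma^+\otimes\Gamma^-$ do not depend on $\eta$. On the other hand, $n=4$ if $\eta$ is an eigenvector of the volume element of $K_+$, and $n=8$ otherwise. \QED

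\section{Algebraic constraints}\label{sec:alg}

\subsection{The map $B$}

Any semipositive matrix of rank at most eight is the Gram matrix of some spinors in $S^\pm$. The possible values of $b$ therefore form the set:
\[
\cR_s=\{\,b=b^\tp \mid \Gamma^\pm\ge0,\ \rk\Gamma^\pm\le8\,\}.
\]
Let $E=\R^s$, with basis $e_i$. For $b\in\cR_s$, identify the possibly degenerate Clifford algebra $\Cl(E,\Gamma^\pm)$ with $\wedge E$ by antisymmetrization. The assignment $e_i\mapsto c(\xi_i^\pm)$ extends to a representation $c_\pm$ of this algebra. Define linear maps $\theta_\pm:\wedge^{\rm ev}E\to\R(s)$ by:
\[
\theta_\pm(\alpha)_{jl}=\cB(\xi_j^\mp,c_\pm(\alpha)\xi_l^\mp).
\]
Their components are $\Spin(8)$-invariant polynomials in the spinors.

\paragraph{Definition.}
Set $B=(b,\theta_+,\theta_-)$ and let $\fP_s$ be the set of values of $B$ on orthonormal $s$-tuples.

\medskip\noindent
The set $\fP_s$ is compact and semi-algebraic, and a frame defines a smooth map $B$ on $M$ with values in $\fP_s$. We describe $\fP_s$ as a singular fibration over $\cR_s$.

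\subsection{Reduction to a semipositivity problem}

Let $b\in\cR_s$ have $r_+\ge r_-\ge1$. To a linear map $\theta:\wedge^{\rm ev}E\to\R(s)$ we attach the bilinear form:
\[
G_\theta(\alpha\otimes e_j,\alpha'\otimes e_l)=\theta(\alpha^t\alpha')_{jl}
\]
on $\wedge^{\rm odd}E\otimes E$. Here the product is that of $\Cl(E,\Gamma^+)$ and $\alpha^t$ is the reversion of $\alpha$. Even elements act on $\wedge^{\rm odd}E\otimes E$ by left multiplication.

\paragraph{Definition.}
Let $\fF(b)$ be the set of those $\theta$ for which:
\begin{enumerate}\itemsep0pt
\item[(a)] $\theta(1)=\Gamma^-$ and $\theta(\alpha^t)=\theta(\alpha)^\tp$ for all $\alpha$;
\item[(b)] $G_\theta\ge0$ and $\rk G_\theta\le8$;
\item[(c)] when $r_+=4$, both forms $G_\theta(\,\cdot\,,(1\pm\mu)\,\cdot\,)$ have rank at most four, where $\mu$ is the product of four $\Gamma^+$-orthonormal vectors.
\end{enumerate}

\paragraph{Theorem 2.} Let $1\le s\le16$ and $b\in\cR_s$.
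\begin{enumerate}\itemsep0pt
\item If $r_+\ge r_-\ge1$, then $\theta_+$ maps the fiber of $\fP_s$ over $b$ bijectively onto $\fF(b)$, and $n=\rk G_{\theta_+}$. The same holds with the chiralities exchanged. If $b=\pm1$, the fiber is a point.
\item The orthonormal $s$-tuples with a given value of $B$ form one $\Spin(8)$-orbit. The only exception is $s=8$, $b=\pm1$, where they form two.
\end{enumerate}
In particular, $\fP_s$ is homeomorphic to the orbit space for $s\ne8$. For all $s$, both stratifications of $M$ are $B$-preimages of rank stratifications of $\fP_s$.

\Proof
For $b=\pm1$, the tuple is an orthonormal $s$-tuple in $S^\pm$, on which $B$ is constant and $\Spin(8)$ acts through $\SO(S^\pm)$. This gives the claims in that case. Assume now that $r=r_+\ge r_-\ge1$.

Call a Euclidean module \emph{orthogonal} if $\alpha^t$ acts as the transpose of $\alpha$. In such a module, the orthogonal complement of a submodule is a submodule. Isomorphic orthogonal modules are isometrically isomorphic, since an isomorphism $f$ can be replaced by $f(f^\tp f)^{-1/2}$.

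\emph{Necessity.} Condition (a) is clear. The form $G_{\theta_+}$ is the Gram form of the vectors $c_+(\alpha)\xi_j^-$ with $\alpha$ odd, which span the submodule $N\subset T$ of \eqref{eq:N}. This gives (b) and $n=\rk G_{\theta_+}$. The ranks in (c) are the dimensions of the eigenspaces of $\mu$ in $N$, so (c) follows from Lemma A.

\emph{Sufficiency.} Let $\theta\in\fF(b)$. For even $a$ we have $G_\theta(ax,y)=G_\theta(x,a^ty)$. Hence:
\[
N_\theta=(\wedge^{\rm odd}E\otimes E)/\ker G_\theta
\]
is an orthogonal module over $\Cl^0(E,\Gamma^+)$, of dimension at most eight. If $x\in\ker\Gamma^+$ and $y\in E$, then $a=yx$ satisfies $a^ta=0$, so it acts as zero. Thus $N_\theta$ is a module over $\Cl^0(E/\ker\Gamma^+)$.

Choose $\xi_i^+\in S^+$ with Gram matrix $\Gamma^+$. This identifies the last algebra with $\Cl^0(K_+)$. There is an isometric embedding of modules $\iota:N_\theta\to T$. For $r\neq4,8$ this holds because the algebra is simple, and for $r=4$ it follows from (c) and Lemma A. For $r=8$ it holds after reflecting the $\xi_i^+$ in a hyperplane if necessary, since a reflection exchanges the two irreducible modules.

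Pick $u\in E$ with $\Gamma^+(u,u)=1$ and set $\xi_j^-=c_+(u)\,\iota[u\otimes e_j]$. Since $u^2=1$, we have $c_+(\alpha)\xi_j^-=\iota[\alpha\otimes e_j]$ for odd $\alpha$. For even $\alpha$, this gives:
\[
\cB(\xi_j^-,c_+(\alpha)\xi_l^-)=\langle c_+(u)\xi_j^-,c_+(u\alpha)\xi_l^-\rangle=G_\theta(u\otimes e_j,u\alpha\otimes e_l)=\theta(\alpha)_{jl}.
\]
Taking $\alpha=1$ shows that the spinors $\xi_i^++\xi_i^-$ are orthonormal and have the given matrix $b$. They satisfy $\theta_+=\theta$.

\emph{Uniqueness.} Let $\Xi$ and $\tilde\Xi$ have the same $b$ and $\theta_+$. Some $g\in\mathrm O(S^+)$ takes each $\xi_i^+$ to $\tilde\xi_i^+$. For $r\le7$ we can choose $\det g=1$. For $r=8$, the value of $\theta_+$ on a product of eight $\Gamma^+$-orthonormal vectors is $\pm\Gamma^-\ne0$. Its sign records the orientation of their images in $S^+$, so again $\det g=1$. After acting with a lift of $g$, we may assume $\xi_i^+=\tilde\xi_i^+$.

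The rule $c_+(\alpha)\xi_j^-\mapsto c_+(\alpha)\tilde\xi_j^-$, for odd $\alpha$, now defines an isometry of submodules $N\to\tilde N$. Their orthogonal complements are isomorphic modules, so this isometry extends to some $h\in O_{K_+}$. We can take $h\in L_{K_+}$:
\begin{itemize}\itemsep0pt
\item for $r\ge3$, by Lemma A;
\item for $r=2$, because $\dim_\C N\le2$, so the determinant can be adjusted on $N^\perp$;
\item for $r=1$, because $N$ is a line and $\Spin(7)$ is transitive on the unit sphere of $T$.
\end{itemize}
Since $h$ commutes with the invertible map $c_+(u)$, it takes $\xi_j^-$ to $\tilde\xi_j^-$. Thus $(b,\theta_+)$ determines the orbit, and hence also $\theta_-$. \QED

\subsection{The sets $\fP_2$ and $\fP_3$}

For $s\le3$, the only components of $B$ not determined by $b$ are:
\[
\omega_{ik,jl}=\theta_+(e_i\wedge e_k)_{jl}=\theta_-(e_j\wedge e_l)_{ik}.
\]
They are antisymmetric in each pair of indices. The two expressions agree because each gives:
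\begin{equation}\label{eq:hG}
\hG_{ij,kl}=\Gamma^+_{ik}\Gamma^-_{jl}+\omega_{ik,jl}.
\end{equation}
We may thus write $B=(b,\omega)$, a point of $\R$, $\R^4$ or $\R^{15}$ for $s=1,2,3$. Use \eqref{eq:hG} to define $\hG(b,\omega)$ on the whole of this space and set:
\[
\fQ_s=\{(b,\omega)\mid -1\le b\le1,\ \hG(b,\omega)\ge0\}.
\]
For $s=3$, let $\Omega_{ab}=\frac14\epsilon_{aik}\epsilon_{bjl}\,\omega_{ik,jl}$ and:
\[
\Phi(b,\omega)=\det\Gamma^+\det\Gamma^--\tr(\Gamma^+\Omega\,\Gamma^-\Omega^\tp)+2\det\Omega .
\]

\paragraph{Theorem 3.}
For $s\le3$, the set $\fQ_s$ is homeomorphic to a closed ball and its interior is the locus where $\hG>0$. We have $\fP_1=\fQ_1$, $\fP_2=\fQ_2$ and:
\[
\boxed{\ \fP_3=\partial\fQ_3=\{(b,\omega)\in\fQ_3\mid\Phi(b,\omega)=0\}\simeq S^{14}\ }
\]

\Proof
The set $\fQ_s$ is compact, since the diagonal entries of $\hG$ are at most one. We have:
\begin{equation}\label{eq:diag}
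\hG(x\otimes y,x\otimes y)=\Gamma^+(x,x)\,\Gamma^-(y,y).
\end{equation}
So a point of $\fQ_s$ with $\hG>0$ has $\Gamma^\pm>0$ and is interior. For $(b,\omega)\in\fQ_s$ and $0\le t<1$:
\[
\hG(tb,t\omega)=t\,\hG(b,\omega)+\tfrac14(1-t)(1+t\,b\otimes b)>0 .
\]
It follows that $\hG>0$ at all interior points and that each ray from the origin meets $\partial\fQ_s$ exactly once. Radial rescaling gives the first claim.

Clearly $\fP_s\subset\fQ_s$. Let $(b,\omega)\in\fQ_s$, with $r_+\ge r_-$. By \eqref{eq:diag} and semipositivity, $\omega$ descends to the quotients $E_\pm=E/\ker\Gamma^\pm$ in its first and second pair of indices respectively. If $r'\le1$, this forces $\omega=0$. The fiber of $\fQ_s$ is then a point, which lies in $\fP_s$ because $b\in\cR_s$.

Let $r'\ge2$. By the singular value decomposition on $\wedge^2E_+\otimes\wedge^2E_-$, there are orthonormal bases of $E_\pm$ in which $\omega_{ik,jl}=0$ unless $\{i,k\}=\{j,l\}$. Denote both by $e_i$. Let $C$ be the symmetric $r'\times r'$ matrix with $C_{ii}=1$ and $C_{ik}=\omega_{ik,ik}$ for $i\ne k$. On $E_+\otimes E_-$:
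\begin{equation}\label{eq:blocks}
\hG\simeq C\oplus\bigoplus_{i<k\le r'}\begin{pmatrix}1&-C_{ik}\\-C_{ik}&1\end{pmatrix}\oplus 1_{r'(r-r')} .
\end{equation}
Here $C$ is carried by the vectors $e_i\otimes e_i$, and the $2\times2$ blocks by $e_i\otimes e_k$ and $e_k\otimes e_i$. Thus $C\ge0$. The determinants of the $2\times2$ blocks are principal minors of $C$, so \eqref{eq:blocks} is singular iff $C$ is.

Let $\theta$ be the map defined by $\Gamma^-$ and $\omega$. The form $G_\theta$ descends to $\Cl^1(E_+)\otimes E_-$. This space has the basis $ae_i\otimes e_i$, where $i\le r'$ and $a$ runs over the $2^{r-1}$ even monomials. The product of two basis vectors is $\theta(e_ia^ta'e_k)_{ik}$. It equals $C_{ik}$ if $a=a'$. It vanishes otherwise, since $\theta(\cdot)_{ik}$ is zero on all monomials except $\pm e_ie_k$. Hence $G_\theta$ is a sum of $2^{r-1}$ copies of $C$.

By Theorem 2, $(b,\omega)\in\fP_s$ iff $2^{r-1}\rk C\le8$. This is automatic unless $r=r'=3$, where it means $\det C=0$. For $s=3$ and $r'\le2$, the $9\times9$ matrix $\hG$ is singular by \eqref{eq:diag}. So $\fP_3$ is exactly the locus in $\fQ_3$ where $\hG$ is singular, which is $\partial\fQ_3$.

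Finally, independent changes of basis $g_\pm$ in the two pairs of indices multiply each term of $\Phi$ by $(\det g_+\det g_-)^2$. In the bases above, $\Phi=\det C$ when $r'=3$, and all three terms vanish when $r'\le2$. \QED

\medskip\noindent
The proof gives $n=2^{r-1}\rk C$ for $r'\ge2$. Together with \eqref{eq:blocks}, this yields Table \ref{tab:three}.

\begin{table}[H]\centering{\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
$(r,r')$&$(3,0)$&$(2,1)$&$(2,2)$&$(3,1)$&$(2,2)$&$(3,2)$&$(3,3)$&$(3,2)$&$(3,3)$\\\hline
$\rk C$&--&--&1&--&2&1&1&2&2\\\hline
$\rk\cD_0$&8&6&6&5&4&4&4&2&1 or 0\\\hline
$H_p$&$\Symp(2)$&$\SU(3)$&$\SU(3)$&$\SU(2)$&$\SU(2)$&$\SU(2)$&$\SU(2)$&$\{1\}$&$\{1\}$\\\hline
\end{tabular}}
\caption{The strata for $s=3$.}\label{tab:three}
\end{table}

\paragraph{Remark.}
For $s=2$, write $\omega=\omega_{12,12}$. Then $\fP_2=\{b\in\cR_2,\ \omega^2\le\det\Gamma^+\det\Gamma^-\}$. The variables of \cite{BL} are $b_\pm=\frac12(b_{11}\pm b_{22})$, $\rho^2=b_-^2+b_{12}^2$ and $\beta^2=\|U_{11}-U_{22}\|^2+b_-^2$. Relation \eqref{eq:hG} gives $\beta^2=\frac12(1+\rho^2-b_+^2)-2\omega$, which takes $\fP_2$ onto the body $\fP$ found there.

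\section{Topology of the stabilizer stratification}\label{sec:top}

\subsection{Codimensions of the strata}\label{sec:codim}

Let $X_s\subset(S_p)^s$ be the space of independent $s$-tuples. It is $(15-s)$-connected, so frames exist on every $M$ when $s\le8$. Let $X_{s,n}\subset X_s$ be the subset with a given value of $n$. By Theorem 1, $n$ is lower semicontinuous.

\paragraph{Proposition.}
Each non-empty $X_{s,n}$ is a submanifold with the codimension listed in Table \ref{tab:strata}. For $n\ge1$, a non-empty locus of given chiral ranks is a submanifold of $X_{s,n}$ of codimension $\sum_\pm(n-r_\pm)(s-r_\pm)$. The manifolds $X_{2,2}$ and $X_{3,4}$ are connected.

\Proof
The case $n=0$ is clear. For $n\ge1$, let $H=H(n)$. By Lemma B, $X_{s,n}$ is the set of points of orbit type $H$. It is therefore a submanifold, and \cite{Bredon}:
\begin{equation}\label{eq:type}
X_{s,n}\simeq\Spin(8)\times_{\Nor(H)}Y_{s,n},
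\end{equation}
where $Y_{s,n}$ is the open subset of $(S^H)^s\simeq\R^{2ns}$ consisting of independent tuples with stabilizer exactly $H$. The normalizer has dimension $\dim H+\dim(\wedge^2T)^H$, which is $14+0$, $8+2$, $3+9$ and $0+28$ for $n=1,2,4,8$. The codimension $16s-2ns-(28-\dim\Nor(H))$ then takes the listed values.

A point of $(S^H)^s$ is a pair of $n\times s$ matrices of ranks $r_\pm$, which gives the second claim. The set $Y_{2,2}$ contains all pairs with $r=2$ and $r'\ge1$, while $Y_{3,4}$ contains all pairs with $r=r'=3$. In both cases the remaining pairs have codimension at least two. Hence $Y_{s,n}$ is connected, and so is $X_{s,n}$. \QED

\paragraph{Definition.}
A frame is \emph{transverse} if it is transverse to each of the sub-bundles with fiber $X_{s,n}$.

\medskip\noindent
By Thom's transversality theorem, every frame can be approximated by transverse ones. Orthonormalization preserves this property.

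\subsection{When enhanced stabilizers can be avoided}

With suitable orientations, the Euler classes of $S^\pm$ are \cite{IP,LM}:
\begin{equation}\label{eq:euler}
16\,e(S^\pm)=4p_2-p_1^2\pm8\,e(TM).
\end{equation}
This gives the known answer for $s=1$: the stabilizer can be $\Gt$ everywhere iff $\chi(M)=0$ and $p_1^2=4p_2$. For $s>8$ the stabilizer is always trivial. To treat the remaining cases, set:
\[
I(M)=\frac18\int_M(3p_1^2-4p_2)=272\,\hat A(M)-2\,\sigma(M).
\]

\paragraph{Theorem 4.}
\begin{enumerate}\itemsep0pt
\item Let $s=2$. A transverse frame has stabilizer $\SU(3)$ on a closed, possibly empty, surface $\Sigma$ and $\SU(2)$ elsewhere. The class $[\Sigma]\in H_2(M;\Z_2)$ is Poincar\'e dual to $w_6(M)$.
\item A frame with $s=2$ and stabilizer $\SU(2)$ everywhere exists iff $w_6(M)=0$, $\chi(M)=0$ and $p_1^2=4p_2$.
\item Let $s=3$. A transverse frame has stabilizer $\SU(2)$ at finitely many points and trivial stabilizer elsewhere. The signed count of these points is $I(M)$, and some transverse frame has exactly $|I(M)|$ of them. In particular, a frame with everywhere trivial stabilizer exists iff $\sigma(M)=136\,\hat A(M)$.
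\item For $4\le s\le8$, transverse frames exist on every $M$ and have trivial stabilizer everywhere.
\end{enumerate}

\Proof
A transverse frame misses the strata of codimension greater than eight. Table \ref{tab:strata} therefore gives point 4 and the first statements of points 1 and 3.

For $s=2,3$, let $X^0$ be the open stratum of $X_s$, and let $Z$ be $X_{2,2}$ or $X_{3,4}$ respectively. Then $X'=X^0\sqcup Z$ is open in $X_s$ and $Z$ is a closed connected submanifold of $X'$. The complement of $X'$ has codimension at least 14, so $X'$ is 12-connected.

1. Let a subscript $h$ denote the Borel construction for $\Spin(8)$, and use $\Z_2$ coefficients. Consider the exact sequence:
\[
H^6(X'_h,X^0_h)\longrightarrow H^6(X'_h)\longrightarrow H^6(X^0_h).
\]
The first group is $\Z_2$, generated by the Thom class of $Z_h$. The second is $H^6(B\Spin(8))$. In it $w_6\ne0$, since $w_6$ restricts to $c_3$ mod 2 on $B\SU(3)$. On $X^0$ the four vectors $U_{ij}$ are independent, since $m=n=4$ there. Hence $w_6$ restricts to zero on $X^0_h$, and so it is the image of the Thom class. Pulling back along the map $M\to X'_h$ defined by a transverse frame proves the claim.

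2. If the stabilizer is $\SU(2)$ everywhere, the $U_{ij}$ are four independent vector fields, so $w_6=0$ and $\chi=0$. Also $\xi_1^+$ never vanishes, so \eqref{eq:euler} gives $p_1^2=4p_2$.

For the converse we use the case $l=0$ of \cite[Proposition 8.2]{CCV}. It states that a closed spin eight-manifold carries a quaternionic bundle of quaternionic rank two with $c_2=u$ and $c_4=w$ iff $\mathrm{Sq}^2(u \bmod 2)=0$ and $\int w\equiv\frac14\int(p_1u+2u^2)$ mod 12. Let $\lambda\in H^4(M;\Z)$ be the spin class of $M$. Since $2\lambda=p_1$ and $\mathrm{Sq}^2w_4=w_6=0$, both conditions hold for $u=-\lambda$ and $w=0$.

The resulting bundle has zero Euler class, so it splits as $\HH\oplus\mathcal L$ for a quaternionic line bundle $\mathcal L$. Through $\Symp(1)\simeq H(4)$, the bundle $\mathcal L$ induces a principal $\Spin(8)$-bundle with spin class $\lambda$, $p_2=\lambda^2$ and $e=0$. By hypothesis, these are also the classes of the spin structure of $M$.

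The three classes determine a $\Spin(8)$-bundle on $M$. Indeed, $\lambda:B\Spin(8)\to K(\Z,4)$ is 8-connected, so $\lambda$ determines the bundle outside a disk. Two extensions over the disk differ by an element of $\pi_7(\Spin(8))\simeq\Z^2$, and $(p_2,e)$ is injective on this group. Hence the spin structure reduces to $H(4)$, and any point of $Y_{2,4}$ defines the required frame.

3. Let $\pi:\mathbf T\to M$ be the bundle whose fiber is the manifold $\Spin(8)/\Nor(H(4))$ of conjugates $H$ of $H(4)$. It has total dimension 24. Let $\cE\to\mathbf T$ be the rank eight bundle with fiber $S_p/S_p^H$ at $(p,H)$. Both $\mathbf T$ and $\cE$ are oriented, because the normalizer is connected (Appendix \ref{app:push}).

The frame defines a section of $\cE^{\oplus3}$ which vanishes at $(p,H)$ iff $H\subset H_p$. For a transverse frame, its zeros correspond bijectively to the $\SU(2)$ points. By \eqref{eq:type}, the derivative of the section along the fiber of $\pi$ is injective at a zero, and its cokernel is the normal space of $Z$. This defines an invariant co-orientation of $Z$. The derivative along $M$ induces the normal derivative of the frame, so each zero is nondegenerate and its index is the sign of the intersection with $Z$. The signed count is therefore $\int_M\pi_*(e(\cE)^3)$. By Appendix \ref{app:push}, it equals $I(M)$.

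Since $Z$ has codimension eight, the pair $(X',X^0)$ is 7-connected and $X^0$ is 6-connected. The Hurewicz and Thom isomorphisms give:
\[
\pi_7(X^0)\simeq\pi_8(X',X^0)\simeq H_0(Z;\Z)=\Z ,
\]
generated by the boundary of a small disk normal to $Z$. So the bundle with fiber $X^0$ has a section outside an open disk in $M$. On the boundary of the disk, this section represents some $k\in\Z$. It extends over the disk so as to meet $Z$ transversally in $|k|$ points of equal sign. The count above gives $|k|=|I(M)|$. The last statement follows, since a frame with everywhere trivial stabilizer is transverse. \QED

\paragraph{Examples.}
On $\HH P^2$ we have $\int p_1^2=4$ and $\int p_2=7$, so $I=-2$. Every three-dimensional virtual CGK space on it has nontrivial stabilizer somewhere, and two $\SU(2)$ points suffice. On $K3\times K3$, $\hat A=4$ and $\sigma=256$ give $I=576$. The spin manifold $\Gt/\SO(4)$ has $w_6\ne0$ \cite{BH}, so its surface $\Sigma$ is never null-homologous.

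\paragraph{Remark.}
For $3\le s\le8$, Theorem 4 gives frames on $S^8$ whose stabilizer is trivial everywhere, although $S^8$ is not parallelizable. So a stratum with stabilizer $H$ need not carry an $H$-structure. What it carries canonically is a reduction to $\Nor(H)$. The choice of $H$-orbits used in \cite[Subsection 1.5]{BL} to define a stratified G-structure cannot always be made continuously.

\subsection{Relation to previous work}

The notions of virtual CGK space and of the two stratifications are due to \cite{BL}. So is the idea of pulling the stratifications back from a semi-algebraic set defined by Gram matrices. For $s=2$, Theorems 1 and 3 reproduce the description of the stabilizer strata given there.

The groups in Table \ref{tab:strata} are not new. Up to finite factors, they are the maximal compact subgroups of the isotropy groups of Majorana--Weyl spinors in $\Spin(9,1)$ listed in \cite{GPRS}. Our pointwise results concern the space of $\Spin(8)$-orbits and the position of each stabilizer type inside it.

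The fibers of $\fQ_s$ over $\cR_s$ are the convex bodies of orthogonal multiplications studied by Parker \cite{Parker} and Toth \cite{Toth}; see \cite{CW} for an account. The diagonal form of $\omega$ in the proof of Theorem 3 goes back to \cite{Parker}. That theory classifies the matrices $\hG$, and Theorem 1 shows that these do not classify spinors in general. The module $N_\theta$ is a finite-dimensional instance of Stinespring's construction \cite{Stinespring}.

Points 1 and 3 of Theorem 4 use the standard methods for computing Thom polynomials. The existence result for quaternionic bundles behind point 2 is due to \v Cadek, Crabb and Van\v zura \cite{CCV}, whose approach to reductions of structure group we follow there.

\section{Conclusions}\label{sec:concl}

The classification of \cite{BL} extends to any number of Majorana spinors, and it stays small. For each $s$, at most four stabilizer types occur, and the rank of one distribution tells them apart. Globally, enhanced stabilizers can be forced only for $s\le3$, and Theorem 4 together with \eqref{eq:euler} gives the complete obstructions.

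Theorems 1--3 and the necessary conditions in Theorem 4 hold for every frame, hence for every supersymmetric background of this type. The existence statements concern virtual CGK spaces only. Solutions of the supergravity equations need not be transverse, and we have not determined which parts of $\fP_s$ they reach. We have also not compared the rank strata of $\fP_s$ with its canonical Whitney strata for $s\ge3$, or determined which manifolds admit frames with $s>8$.

\appendix

\section{Notations and conventions}\label{app:not}

The manifold $M$ is closed, connected, oriented and Riemannian, with a fixed spin structure and volume form $\nu$. Vectors and one-forms are identified by the metric. The scalar product on $S$ is $\cB$. Clifford multiplication $\gamma(v)$ is symmetric with $\gamma(v)^2=\|v\|^2$, and $\gamma(\nu)=\pm1$ on $S^\pm$.

The even and odd parts of a Clifford algebra are $\Cl^0$ and $\Cl^1$. We set $\Spin(0)=\Spin(1)=\{\pm1\}$, and write $\mathbb K(k)$ for the $k\times k$ matrices over $\mathbb K$. An expression such as $c(F)K_+$ denotes the linear span of the products. A distribution is cosmooth if it is the common kernel of a family of smooth one-forms.

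The classes $p_i$ and $w_i$ are the Pontryagin and Stiefel--Whitney classes. The spin class $\lambda$ satisfies $2\lambda=p_1$, reduces to $w_4$ mod 2, and equals $-c_2$ for special unitary bundles. The Euler characteristic is $\chi$, the signature is $\sigma=\frac1{45}\int(7p_2-p_1^2)$, and $\hat A=\frac1{5760}\int(7p_1^2-4p_2)$.

\section{The class of the $\SU(2)$ locus for $s=3$}\label{app:push}

By the case $r=2$ in the proof of Lemma B, $H=H(4)$ acts on $T$ as one of the two normal $\SU(2)$ subgroups of $\SO((T^H)^\perp)=\SO(4)$. An element of $\SO(8)$ normalizes this subgroup iff it preserves the four-plane $(T^H)^\perp$ and its orientation. Hence $\Nor(H)$ is the preimage of $\SO(4)\times\SO(4)$, which is connected and of maximal rank.

Let $\pm x_1,\dots,\pm x_4$ be the weights of $T$, labelled so that $H$ has roots $\pm(x_1+x_2)$. Then $p_1=\sum x_i^2$ and $p_2=\sum_{i<j}x_i^2x_j^2$. Up to sign, the weights of $\cE$ are $\frac12(x_1+x_2\pm x_3\pm x_4)$. Those of the tangent space to the fiber of $\pi$ are $x_i\pm x_k$ with $i\in\{1,2\}$ and $k\in\{3,4\}$. For $\{i,j,k,l\}=\{1,2,3,4\}$, put:
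\begin{align*}
P^\pm_{ij}&=\tfrac1{16}\big[(x_i\pm x_j)^2-(x_k+x_l)^2\big]\big[(x_i\pm x_j)^2-(x_k-x_l)^2\big],\\
D_{ij}&=(x_i^2-x_k^2)(x_i^2-x_l^2)(x_j^2-x_k^2)(x_j^2-x_l^2)=D_{kl}.
\end{align*}
We orient $\cE$ and the fiber so that their Euler classes are $P^+_{12}$ and $D_{12}$. The localization formula \cite{AB} expresses the push-forward as a sum over the twelve cosets of the Weyl group of $\Nor(H)$ in that of $\Spin(8)$:
\[
\pi_*(e(\cE)^3)=\sum_{i<j}\frac{(P^+_{ij})^3+(P^-_{ij})^3}{D_{ij}} .
\]
The sum is a polynomial of degree four, being the universal push-forward. It is invariant under all permutations and sign changes of the $x_i$. It therefore equals $a_1p_1^2+a_2p_2$ for constants $a_1,a_2$, which are fixed by the two evaluations in Table \ref{tab:eval}.

\begin{table}[H]\centering{\footnotesize
\begin{tabular}{|c|c|c|c|c|}\hline
$x$&$ij|kl$&$(P^+_{ij},P^-_{ij},P^+_{kl},P^-_{kl})$&$D_{ij}$&contribution\\\hline
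&$12|34$&$(0,0,36,0)$&$864$&$54$\\
$(0,1,2,3)$&$13|24$&$(0,0,9,0)$&$-135$&$-27/5$\\
&$14|23$&$(0,0,0,4)$&$160$&$2/5$\\\hline
&$12|34$&$(-20,0,120,0)$&$7200$&$2150/9$\\
$(1,2,3,4)$&$13|24$&$(-15,0,40,0)$&$-1575$&$-2425/63$\\
&$14|23$&$(0,-8,0,12)$&$2016$&$38/63$\\\hline
\end{tabular}}
\caption{Two evaluations of the localization sum.}\label{tab:eval}
\end{table}

\noindent
At the first point, $(p_1,p_2)=(14,49)$ and the sum is $49$. At the second, $(p_1,p_2)=(30,273)$ and the sum is $201$. Thus $196a_1+49a_2=49$ and $900a_1+273a_2=201$, which give $a_1=\frac38$ and $a_2=-\frac12$:
\[
\pi_*(e(\cE)^3)=\tfrac18\,(3p_1^2-4p_2).
\]

\end{document}
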